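\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\des}{\mathrm{des}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PF}{\mathcal{PF}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Gro}{\mathfrak{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\large\bf Lascoux series, Bruhat parking functions and real zeros}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Lascoux asked for a satisfactory expression of the numerator $\E_{\lambda,\sigma}(t)$ of the series that records the dimensions of the Demazure modules attached to a permutation $\sigma\in S_n$ and the multiples of a partition $\lambda$. Gao, Liu, Yang and Zhao gave an answer in terms of parking functions when $\lambda$ is the staircase and $\sigma$ is one of two long cycles. We give an answer for every $\lambda$ and every $\sigma$. The polynomial $\E_{\lambda,\sigma}(t)$ counts certain labelled Bruhat chains by descents, and in their two cases these chains are the parking functions. We then prove that $\E_{\lambda,\sigma}(t)$ has only real zeros, for all $n$ and all $\sigma$, whenever consecutive parts of $\lambda$ differ by at least $30$. A difference of $2$ suffices if $\sigma$ avoids $312$ or avoids $231$. Finally, we disprove, for every $n\ge 9$, the conjecture of Alexandersson and O\u{g}uz that the staircase polynomials interlace along the Bruhat order.

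\medskip
\noindent\emph{AMS Classification 2020:} 05A15, 05E14, 14M15, 26C10

\noindent\emph{Keywords:} Demazure character, Lascoux series, parking function, Bruhat order, Grothendieck polynomial, real zeros, interlacing.

\section{Introduction}

The subject of this paper is a problem of Lascoux \cite{Las16} on Demazure characters. We begin with the background. Let $S_n$ be the symmetric group, with simple transpositions $s_i$, length function $\ell$ and longest element $w_0$. The isobaric divided differences act on Laurent polynomials in $\x=(x_1,\ldots,x_n)$ by
\[
\pi_if=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}}.
\]
For a reduced decomposition $\sigma=s_{i_1}\cdots s_{i_\ell}$ put $\pi_\sigma=\pi_{i_1}\cdots\pi_{i_\ell}$. The Demazure character, or key polynomial, of a partition $\lambda=(\lambda_1,\ldots,\lambda_n)$ and $\sigma\in S_n$ is $\kappa_{\lambda,\sigma}(\x)=\pi_\sigma\x^\lambda$. Its value at $\one=(1,\ldots,1)$ is the dimension of the space of sections of a line bundle on a Schubert variety. Write
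\begin{equation}\label{eq:series}
\mathfrak F_{\lambda,\sigma}(t)=\sum_{j\ge0}\kappa_{j\lambda,\sigma}(\one)\,t^j=\frac{\E_{\lambda,\sigma}(t)}{(1-t)^{d+1}}
\end{equation}
in lowest terms. For the staircase $\delta=(n-1,\ldots,1,0)$ we shorten $\E_{\delta,\sigma}$ to $\E_\sigma$.

\begin{prob}[Lascoux \cite{Las16}; see {\cite[Problem 1.1]{GLYZ}}]\label{prob}
Find a satisfactory expression for $\E_{\lambda,\sigma}(t)$.
\end{prob}

Lascoux showed that $\E_\sigma(t)$ is an Eulerian polynomial when $\sigma$ is the longest element of a Young subgroup. Gao, Liu, Yang and Zhao \cite[Theorem 1.2]{GLYZ} proved that
\begin{equation}\label{eq:GLYZ}
\E_{[n,1,\ldots,n-1]}(t)=\E_{[2,\ldots,n,1]}(t)=\sum_{\mathbf a\in\PF_{n-1}}t^{\,n-2-\des(\mathbf a)},
\end{equation}
where $\PF_{n-1}$ is the set of parking functions of length $n-1$ and $\des$ counts strict descents. As reported in \cite[Section 6]{GLYZ}, Gao and Liu extended this to strict partitions for the same two permutations. Work of Avila, Ferroni and Morales on Pitman--Stanley polytopes, reported there as well, also covers $[2,\ldots,n,1]$.

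We solve Problem \ref{prob} with no restriction on $\lambda$ or $\sigma$. Write $u\xrightarrow{(a,b)}w$ if $w$ covers $u$ in the Bruhat order and is obtained from $u$ by exchanging the entries in positions $a<b$. Let $S_\lambda$ be the subgroup generated by the $s_k$ with $\lambda_k=\lambda_{k+1}$. Let $w_\lambda$ and $\sigma^\lambda$ be the longest elements of $S_\lambda$ and $\sigma S_\lambda$. Thus $w_\lambda=\id$ and $\sigma^\lambda=\sigma$ when $\lambda$ is strict.

A \emph{Bruhat parking function} of type $(\lambda,\sigma)$ is a sequence $\mathbf p=(p_1,\ldots,p_d)$ of integer quadruples $p_r=(c_r,k_r,a_r,b_r)$ such that
\[
w_\lambda\xrightarrow{(a_1,b_1)}\cdots\xrightarrow{(a_d,b_d)}\sigma^\lambda,
\qquad a_r\le k_r<b_r,\qquad 0\le c_r<\lambda_{k_r}-\lambda_{k_r+1}.
\]
One may think of $k_r$ as the preference of the $r$th car and of $c_r$ as its colour. Quadruples are compared by the lexicographic order of $(c,k,-b,a)$. An index $r<d$ is a \emph{descent} of $\mathbf p$ if $p_r>p_{r+1}$, and $d$ is a descent if $c_d>0$. Let $\des(\mathbf p)$ be the number of descents, and let $\PF(\lambda,\sigma)$ be the set of all such $\mathbf p$. Our first main result is the following.

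\begin{thm}\label{thm:main}
For every partition $\lambda=(\lambda_1,\ldots,\lambda_n)$ and every $\sigma\in S_n$, equation \eqref{eq:series} holds with $d=\ell(\sigma^\lambda)-\ell(w_\lambda)$ and
\[
\E_{\lambda,\sigma}(t)=\sum_{\mathbf p\in\PF(\lambda,\sigma)}t^{\des(\mathbf p)}.
\]
\end{thm}

In the two cases of \eqref{eq:GLYZ}, both the objects and the statistic reduce to the classical ones; see Remark \ref{rem:parking}. Bruhat chains have a long history in this subject. The case $t=1$ of the theorem is Chevalley's degree formula, studied by Postnikov and Stanley \cite{PS}. Demazure characters are expressed through chains of varying lengths in the path model \cite{Lit} and in the alcove model \cite{LP}, and maximal chains index the components of Chiriv\`i's degenerations of Schubert varieties \cite{Chi}. Our proof is closest to the alcove model. It starts from Lenart's $K$-theoretic Monk formula \cite{Len} and uses a twist that leaves only the chains of maximal length.

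We next turn to zeros. It is conjectured in \cite[Conjecture 6.3]{GLYZ} that $\E_{\lambda,\sigma}(t)$ always has only real zeros, and the same conjecture is attributed there to Alexandersson and O\u{g}uz. Avila, Ferroni and Morales \cite{AFM} proved it for strict $\lambda$ and $\sigma=[2,\ldots,n,1]$. For arbitrary $\sigma$, a general theorem of Jochemko \cite{Joc} gives the real-rootedness of $\E_{r\lambda,\sigma}(t)$ when $r\ge\deg\E_{\lambda,\sigma}$, a threshold that can grow quadratically with $n$. Nill's recent theorem on lattice polytopes of large width \cite{Nill} likewise has a threshold depending on the dimension. We obtain an absolute threshold.

\begin{thm}\label{thm:30}
If $\lambda_k-\lambda_{k+1}\ge30$ for $1\le k<n$, then $\E_{\lambda,\sigma}(t)$ has only real zeros for every $\sigma\in S_n$.
\end{thm}

For two Catalan families of permutations the threshold drops to $2$.

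\begin{thm}\label{thm:2}
Suppose that $\sigma$ avoids $312$ or avoids $231$. If $\lambda_a-\lambda_b\ge2(b-a)-1$ for all $a<b$, then $\E_{\lambda,\sigma}(t)$ has only real zeros. In particular, this holds if $\lambda_k-\lambda_{k+1}\ge2$ for $1\le k<n$.
\end{thm}

For real-rooted polynomials $f$ and $g$ with zeros $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$, write $g\preceq f$ if $\alpha_1\ge\beta_1\ge\alpha_2\ge\beta_2\ge\cdots$. A second conjecture of Alexandersson and O\u{g}uz, recorded as \cite[Conjecture 6.4]{GLYZ}, asserts that $\E_u\preceq\E_w$ whenever $w$ covers $u$. It is verified in \cite{GLYZ} along the chain $s_1<s_1s_2<\cdots<s_1\cdots s_{n-1}$. We show that it fails in general.

\begin{thm}\label{thm:counter}
Let $n\ge9$, and extend
\[
u=[5,4,3,2,1,9,8,7,6],\qquad w=[9,4,3,2,1,5,8,7,6]
\]
by fixed points to elements of $S_n$. Then $w$ covers $u$, but $\E_u\preceq\E_w$ does not hold.
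\end{thm}

The paper is arranged as follows. Theorem \ref{thm:main} is proved in Section \ref{sec:2}. In Section \ref{sec:3} we use a differential operator to bound the coefficients of $\kappa_{\lambda,\sigma}(\one)$ as a polynomial in $\lambda$. Section \ref{sec:4} contains the proofs of Theorems \ref{thm:30} and \ref{thm:2}, and Section \ref{sec:5} that of Theorem \ref{thm:counter}. Section \ref{sec:6} describes what remains open.

\section{Isobaric operators and Bruhat parking functions}\label{sec:2}

In this section we prove Theorem \ref{thm:main}. We first recall some standard facts on Schubert and Grothendieck polynomials, for which we refer to \cite{LS,Man}.

Put $y_i=1-x_i^{-1}$. Let $H$ be the quotient of $\mathbb R[x_1^{\pm1},\ldots,x_n^{\pm1}]$ by the ideal generated by the symmetric polynomials in $\y=(y_1,\ldots,y_n)$ without constant term. This is the coinvariant algebra in the variables $\y$. In $H$ each $y_i$ is nilpotent and $x_1\cdots x_n=1$. Let $\varepsilon$ denote evaluation at $\x=\one$, that is, at $\y=0$. Since $x_a-x_b=x_ax_b(y_a-y_b)$, we have
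\[
\pi_if=\partial_i\bigl((1-y_{i+1})f\bigr),\qquad\text{where }\ \partial_if=\frac{f-s_if}{y_i-y_{i+1}}.
\]
The maps $\varepsilon$, $\pi_i$ and $\partial_i$ are well defined on $H$.

The Schubert and Grothendieck polynomials are given by $\Sch_{w_0}=\Gro_{w_0}=\y^\delta$, together with $\Sch_{ws_i}=\partial_i\Sch_w$ and $\Gro_{ws_i}=\pi_i\Gro_w$ when $ws_i<w$. If $ws_i>w$, then $\pi_i\Gro_w=\Gro_w$. Each family is a basis of $H$, and $[\Sch_w]f$ and $[\Gro_w]f$ denote the coefficients of $f$ in these bases. We set
\[
O_w=\Gro_{w_0w},\qquad \chi=\varepsilon\pi_{w_0},\qquad\bar\pi_i=\pi_i-1.
\]
The $\bar\pi_i$ satisfy the braid relations, and $\pi_\sigma=\sum_{w\le\sigma}\bar\pi_w$; see \cite{LS90}. The next lemma is well known. We include its proof to fix conventions.

\begin{lem}\label{lem:dual}
For $f\in H$ and $\sigma\in S_n$ we have
\begin{gather}
\varepsilon\pi_\sigma f=\sum_{w\le\sigma}[\Gro_w]f,\qquad \varepsilon\bar\pi_\sigma f=[\Gro_\sigma]f,\label{eq:dual1}\\
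\chi(fO_\sigma)=\varepsilon\pi_\sigma f,\qquad \chi(f\,\Sch_{w_0\sigma})=[\Sch_\sigma](\x^\delta f).\label{eq:dual2}
\end{gather}
\end{lem}

\begin{proof}
If $\sigma s_i<\sigma$, then $w\le\sigma$ is equivalent to $\min(w,ws_i)\le\sigma s_i$. Induction on $\ell(\sigma)$ therefore shows that $\varepsilon\pi_\sigma\Gro_w$ is $1$ for $w\le\sigma$ and $0$ otherwise. This is the first identity, and M\"obius inversion gives the second.

Since $\chi\pi_i=\chi$, we have $\chi(g\,\pi_if)=\chi(\pi_ig\cdot\pi_if)=\chi(f\,\pi_ig)$. Also $g\,\Gro_{w_0}=\varepsilon(g)\Gro_{w_0}$ in $H$, and $\chi(\Gro_{w_0})=1$. Hence
\[
\varepsilon\pi_\sigma f=\chi(\Gro_{w_0}\pi_\sigma f)=\chi(f\,\pi_{\sigma^{-1}}\Gro_{w_0})=\chi(fO_\sigma).
\]
Finally, the classical formula
\begin{equation}\label{eq:weyl}
\pi_{w_0}f=\frac{\sum_{w\in S_n}(-1)^{\ell(w)}w(\x^\delta f)}{\prod_{a<b}(x_a-x_b)}
\end{equation}
gives $\chi(f)=\varepsilon\partial_{w_0}(\x^\delta f)=[\Sch_{w_0}](\x^\delta f)$. The last identity follows, because $[\Sch_{w_0}](\Sch_u\Sch_{w_0\sigma})$ is $1$ for $u=\sigma$ and $0$ otherwise.
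\end{proof}

Let $\omega_k=(1^k,0^{n-k})$, so that $\Gro_{s_k}=1-\x^{-\omega_k}$. Order the pairs $(a,b)$ lexicographically by $(-b,a)$. We use Lenart's formula in $H$, where the terms indexed by permutations outside $S_n$ vanish.

\begin{thm}[Lenart \cite{Len}; see {\cite[Section 1.2]{LS}}]\label{thm:lenart}
In $H$ we have $\Gro_{s_k}\Gro_v=\sum(-1)^{m-1}\Gro_{v_m}$. The sum is over all chains $v\xrightarrow{(a_1,b_1)}\cdots\xrightarrow{(a_m,b_m)}v_m$ in $S_n$ with $m\ge1$, $a_r\le k<b_r$ and $(a_1,b_1)<\cdots<(a_m,b_m)$.
\end{thm}

Define a linear operator $B_{ab}$ on $H$ by $B_{ab}O_w=O_u$ if $u\xrightarrow{(a,b)}w$, and $B_{ab}O_w=0$ if there is no such $u$. Then $B_{ab}^2=0$. The relation $u\xrightarrow{(a,b)}w$ is equivalent to $w_0w\xrightarrow{(a,b)}w_0u$. So Theorem \ref{thm:lenart} says that multiplication by $\x^{-\omega_k}$ is the product of the operators $1-B_{ab}$ with $a\le k<b$, written in decreasing order from left to right. Taking inverses, we get
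\begin{equation}\label{eq:column}
\x^{\omega_k}=\prod_{a\le k<b}(1+B_{ab})
\end{equation}
as operators on $H$, with the factors in increasing order from left to right.

Let $\nu$ be the sum of the $\omega_k$ over all $k<n$ with $\lambda_k>\lambda_{k+1}$. Twisting by $\x^\nu$ turns $\chi$ into a single coefficient.

\begin{lem}\label{lem:twist}
If $f\in H$ is fixed by $\pi_k$ for all $s_k\in S_\lambda$, then $\chi(\x^{-\nu}f)=[O_{w_\lambda}]f$.
\end{lem}

\begin{proof}
The image of $\pi_k$ is spanned by the $O_u$ with $us_k<u$. We may thus assume that $f=O_u$ with $u=vw_\lambda$, where $v$ is the shortest element of $uS_\lambda$. As $\x^{-\nu}$ is $S_\lambda$-invariant, \eqref{eq:dual2} gives $\chi(\x^{-\nu}O_u)=\varepsilon\pi_v\x^{-\nu}$. This equals $1$ if $v=\id$. Otherwise, the last letter $s_k$ of a reduced decomposition of $v$ lies outside $S_\lambda$, so $\nu_k-\nu_{k+1}=1$. Then $x_k\x^{-\nu}$ is symmetric in $x_k$ and $x_{k+1}$, and $\pi_k\x^{-\nu}=0$.
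\end{proof}

We can now prove the descent formula.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=\ell(\sigma^\lambda)-\ell(w_\lambda)$. The polynomial $\kappa_{j\lambda,\sigma}$ depends on $\sigma$ only through $\sigma S_\lambda$, and $\x^{j\lambda+\nu}O_{\sigma^\lambda}$ is $S_\lambda$-invariant. By \eqref{eq:dual2} and Lemma \ref{lem:twist},
\begin{equation}\label{eq:coefficient}
\kappa_{j\lambda,\sigma}(\one)=\chi(\x^{j\lambda}O_{\sigma^\lambda})=[O_{w_\lambda}]\bigl(\x^{j\lambda+\nu}O_{\sigma^\lambda}\bigr).
\end{equation}
In $H$, the monomial $\x^\lambda$ is the product of the $\x^{\omega_k}$ over all pairs $(c,k)$ with $0\le c<\lambda_k-\lambda_{k+1}$. The factors with $c=0$ have product $\x^\nu$. By \eqref{eq:column}, multiplication by $\x^{j\lambda+\nu}$ is therefore the product of the operators $1+B_{ab}$ over all $(q,c,k,a,b)$ with
\[
0\le q\le j,\qquad 0\le c<\lambda_k-\lambda_{k+1},\qquad a\le k<b,\qquad c=0\ \text{ if }q=j.
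\]
The factors appear from left to right in the lexicographic order of $(q,c,k,-b,a)$.

Expand this product in \eqref{eq:coefficient}. We find that $\kappa_{j\lambda,\sigma}(\one)$ counts the saturated chains from $w_\lambda$ up to $\sigma^\lambda$ whose steps carry strictly increasing quintuples. Deleting the first entries $q_r$ leaves some $\mathbf p\in\PF(\lambda,\sigma)$. Here $p_r\ne p_{r+1}$, since consecutive steps of a chain use different transpositions. The sequences that can accompany a given $\mathbf p$ are thus exactly those with
\[
0\le q_1\le\cdots\le q_d\le q_{d+1}:=j,\qquad q_r<q_{r+1}\ \text{ for each descent $r$ of $\mathbf p$}.
\]
Their generating function in $j$ is $t^{\des(\mathbf p)}/(1-t)^{d+1}$. Summing over $\mathbf p$ gives the stated formula. The series \eqref{eq:series} is nonzero, so $\PF(\lambda,\sigma)$ is nonempty. The numerator is then positive at $t=1$, and the fraction is in lowest terms.
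\end{proof}

For example, take $\lambda=(2,1,0)$ and $\sigma=[3,2,1]$, and write $k_{ab}$ for $(0,k,a,b)$. The Bruhat parking functions are
\[
1_{12}2_{13}2_{23},\quad 1_{12}1_{13}2_{23},\quad 1_{12}2_{23}1_{12},\quad 2_{23}1_{12}2_{23},\quad 2_{23}1_{13}1_{12},\quad 2_{23}2_{13}1_{12}.
\]
They have $0,1,1,1,1,2$ descents, so $\E_\sigma(t)=1+4t+t^2$.

\begin{rem}\label{rem:parking}\rm
Let us recover \eqref{eq:GLYZ}. For $\lambda=\delta$ all colours are $0$. If $\sigma$ is $s_{n-1}\cdots s_1$ or $s_1\cdots s_{n-1}$, the elements below $\sigma$ are its subwords. They are indexed by subsets $J\subseteq\{1,\ldots,n-1\}$, which we view as sets of occupied spots. Consider the cover that adds $i$ to $J$, and let $[i',i'']$ be the maximal interval of $J\cup\{i\}$ containing $i$.

For $\sigma=[n,1,\ldots,n-1]$ this cover has $(a,b)=(i',i+1)$. The condition $a\le k<b$ says that a car preferring spot $k$ and driving to the right parks at $i$. So $\mathbf p\mapsto(k_1,\ldots,k_{n-1})$ is a bijection onto $\PF_{n-1}$. If $k_r=k_{r+1}$, then $b_r<b_{r+1}$, and $r$ is a descent.

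For $\sigma=[2,\ldots,n,1]$ the cover has $(a,b)=(i,i''+1)$, and the cars drive to the left. If $k_r=k_{r+1}$, then $b_r=b_{r+1}$ and $a_r>a_{r+1}$, so $r$ is again a descent.

In both cases $\des(\mathbf p)=\#\{r:k_r\ge k_{r+1}\}=n-2-\des(\mathbf a)$. Here the parking function $\mathbf a$ is $(k_{n-1},\ldots,k_1)$ in the first case and $(n-k_1,\ldots,n-k_{n-1})$ in the second.
\end{rem}

\section{Operators and coefficient inequalities}\label{sec:3}

This section supplies the algebraic input for Theorems \ref{thm:30} and \ref{thm:2}. For any $\mu\in\mathbb R^n$, the binomial series defines an element $\x^\mu=\prod_i(1-y_i)^{-\mu_i}$ of $H$. It is a polynomial function of the \emph{gaps} $\mu_k-\mu_{k+1}$. Put
\[
P_\sigma(\mu)=\varepsilon\pi_\sigma\x^\mu,\qquad A_\sigma(\mu)=\varepsilon\bar\pi_\sigma\x^\mu.
\]
Thus $P_\sigma(\lambda)=\kappa_{\lambda,\sigma}(\one)$, while $A_\sigma(\lambda)$ is the same specialization of a Demazure atom, and $P_\sigma=\sum_{w\le\sigma}A_w$.

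Consider the involution $\iota f=\x^{-\delta}f(x_1^{-1},\ldots,x_n^{-1})$. We have $\iota s_i\iota=(x_{i+1}/x_i)s_i$, and hence
\begin{equation}\label{eq:iota}
\iota\pi_i\iota=\frac{1}{1-x_i/x_{i+1}}\,(1-s_i)=-\bar\pi_i.
\end{equation}
Since $\varepsilon\iota=\varepsilon$, this gives the familiar reciprocity
\begin{equation}\label{eq:recip}
P_\sigma(-\mu-\delta)=(-1)^{\ell(\sigma)}A_\sigma(\mu).
\end{equation}
Let $\lambda$ be strict and $d=\ell(\sigma)$. By \eqref{eq:recip} and the reciprocity law for rational series \cite[Proposition 4.2.3]{EC1},
\begin{equation}\label{eq:recipseries}
(-1)^{d+1}\,\mathfrak F_{\lambda,\sigma}(1/t)=\sum_{j\ge1}A_\sigma(j\lambda-\delta)\,t^j
\end{equation}
as rational functions.

To a cover $u\xrightarrow{(a,b)}w$ attach the integer
\[
\gamma=\#\{i:a<i<b,\ u(i)<u(a)\}-\#\{i:a<i<b,\ u(i)>u(b)\}.
\]
Clearly
\begin{equation}\label{eq:gamma}
1\le b-a+\gamma\le2(b-a)-1.
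\end{equation}
Let $\Delta=\sum_iy_i^2\,\partial/\partial y_i$ and $\mu\cdot\y=\sum_i\mu_iy_i$. The derivation $\Delta$ sends symmetric polynomials to symmetric polynomials without constant term, so it acts on $H$. We need the following formula. It was originally stated for padded Schubert polynomials, and the translation into $H$ is given in \cite[Section 3]{GG2}.

\begin{thm}[Gaetz and Gao \cite{GG1}; see {\cite[Proposition 2.2]{GG2}}]
For $u\in S_n$ we have $(\delta\cdot\y-\Delta)\Sch_u=\sum(b-a-\gamma)\,\Sch_w$ in $H$, summed over the covers $u\xrightarrow{(a,b)}w$.
\end{thm}

Monk's rule reads $(\mu\cdot\y)\Sch_u=\sum(\mu_a-\mu_b)\Sch_w$. The two formulas together give
\begin{equation}\label{eq:raise}
(\Delta+\mu\cdot\y)\,\Sch_u=\sum_{u\xrightarrow{(a,b)}w}(\mu_a-\mu_b+\gamma)\,\Sch_w.
\end{equation}
For $\sigma$ of length $d$, define
\[
Q_\sigma(\mu)=\frac1{d!}\sum\prod_{r=1}^d(\mu_{a_r}-\mu_{b_r}+\gamma_r),\qquad
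V_\sigma(\mu)=\frac1{d!}\sum\prod_{r=1}^d(\mu_{a_r}-\mu_{b_r}).
\]
Both sums run over the chains $\id\xrightarrow{(a_1,b_1)}\cdots\xrightarrow{(a_d,b_d)}\sigma$, and $\gamma_r$ belongs to the $r$th cover. The polynomial $V_\sigma$ is the degree polynomial of \cite{PS}. The weights in $Q_\sigma$ were introduced in \cite{GG2}, where the sum is evaluated for $\sigma=w_0$. For arbitrary $\sigma$ the sum has the following meaning.

\begin{prop}\label{prop:Q}
For all $\sigma$ and $\mu$ we have $Q_\sigma(\mu)=[\Sch_\sigma]\,\x^\mu$.
\end{prop}

\begin{proof}
Let $F_r$ be the component of degree $r$ of the power series $F=\prod_i(1-y_i)^{-\mu_i}$. Summing the identities $y_i(1-y_i)\,\partial F/\partial y_i=\mu_iy_iF$ over $i$ gives $rF_r=(\Delta+\mu\cdot\y)F_{r-1}$. Hence $d!\,F_d=(\Delta+\mu\cdot\y)^d\,1$, and the claim follows from \eqref{eq:raise}.
\end{proof}

This yields an exact formula for one family of permutations.

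\begin{prop}\label{prop:312}
If $\sigma$ avoids $312$, then $P_\sigma(\mu)=Q_\sigma(\mu+\delta)$.
\end{prop}

\begin{proof}
The permutation $w_0\sigma$ avoids $132$, that is, it is dominant. So $\Sch_{w_0\sigma}$ and $\Gro_{w_0\sigma}=O_\sigma$ are the same monomial. Apply \eqref{eq:dual2} to $f=\x^\mu$ and use Proposition \ref{prop:Q}.
\end{proof}

For general $\sigma$ we obtain two-sided bounds. Write $f\ll g$ if $g-f$ has nonnegative coefficients.

\begin{thm}\label{thm:bounds}
For every $\sigma\in S_n$ we have, as polynomials in the gaps of $\mu$,
\[
0\ll V_\sigma(\mu)\ll A_\sigma(\mu+\delta)\ll P_\sigma(\mu+\delta)\ll V_\sigma(\mu+3\delta).
\]
Moreover, $V_\sigma(2\delta)\ge1$.
\end{thm}

\begin{proof}
Lascoux \cite{Las04} proved that $\Sch_u=\sum_{w\in S_n} m_{u,w}\Gro_w$ with all $m_{u,w}\ge0$; see Weigandt \cite{Wei} for another proof. Comparing terms of lowest degree gives $m_{u,u}=1$. By Lemma \ref{lem:dual} and Proposition \ref{prop:Q},
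\begin{align}
A_\sigma(\mu)&=[\Gro_\sigma]\,\x^\mu=\sum_um_{u,\sigma}\,Q_u(\mu),\label{eq:AQ}\\
Q_\sigma(\mu+\delta)&=\chi(\x^\mu\,\Sch_{w_0\sigma})=\sum_vm_{w_0\sigma,w_0v}\,P_v(\mu).\label{eq:QP}
\end{align}
By \eqref{eq:gamma}, a comparison of the individual factors shows that, for every $u$,
\[
0\ll V_u(\mu)\ll Q_u(\mu+\delta),\qquad Q_u(\mu+2\delta)\ll V_u(\mu+3\delta).
\]
Hence \eqref{eq:AQ} gives $0\ll V_w(\mu)\ll A_w(\mu+\delta)$ for every $w$. Since $P_v=\sum_{w\le v}A_w$, it follows that $0\ll A_v(\mu+\delta)\ll P_v(\mu+\delta)$ for every $v$. Now \eqref{eq:QP}, with $\mu+\delta$ in place of $\mu$, gives
\[
P_\sigma(\mu+\delta)\ll Q_\sigma(\mu+2\delta)\ll V_\sigma(\mu+3\delta).
\]
Finally, $P_v(0)=1$ for all $v$, so \eqref{eq:QP} and \eqref{eq:gamma} give $1\le Q_\sigma(\delta)\le V_\sigma(2\delta)$.
\end{proof}

\section{Real zeros}\label{sec:4}

We now prove Theorems \ref{thm:30} and \ref{thm:2}. The latter follows from Proposition \ref{prop:312} and a result of Br\"and\'en, which is also the tool used in \cite{AFM}.

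\begin{thm}[Br\"and\'en \cite{Bra}]\label{thm:branden}
If $f(j)$ is a nonzero nonnegative linear combination of the polynomials $j^i(j+1)^{d-i}$, $0\le i\le d$, then the polynomial $(1-t)^{d+1}\sum_{j\ge0}f(j)t^j$ has only real zeros.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The hypothesis makes $\lambda$ strict, so $d=\ell(\sigma)$. Suppose that $\sigma$ avoids $312$. By Proposition \ref{prop:312}, the polynomial $d!\,P_\sigma(j\lambda)$ is a sum of products of $d$ factors of the form
\[
j(\lambda_a-\lambda_b)+h=(\lambda_a-\lambda_b-h)\,j+h\,(j+1),\qquad h=b-a+\gamma.
\]
By \eqref{eq:gamma} and the hypothesis, $0<h\le\lambda_a-\lambda_b$. So Theorem \ref{thm:branden} applies.

The substitution $x_i\mapsto x_{n+1-i}^{-1}$ conjugates $\pi_i$ to $\pi_{n-i}$. Hence
\[
P_\sigma(\mu)=P_{w_0\sigma w_0}(-\mu_n,\ldots,-\mu_1).
\]
This symmetry exchanges the patterns $231$ and $312$ and preserves the hypothesis on the differences of the parts. The other case follows.
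\end{proof}

For Theorem \ref{thm:30} we locate sign changes of $\mathfrak F_{\lambda,\sigma}(t)$ directly, using only the bounds of Theorem \ref{thm:bounds}. We start with a numerical estimate.

\begin{lem}\label{lem:tail}
If $K\ge2$ is an integer and $0\le z\le\pi K/10$, then
\[
\sum_{k\ge K}\frac{k+5}{4}\cdot\frac{z^k}{k!}<0.51.
\]
\end{lem}

\begin{proof}
We may take $z=\pi K/10$. The ratio of the term of index $k+1$ to that of index $k$ is at most $\frac{\pi}{10}\cdot\frac{k(k+6)}{(k+1)(k+5)}<\frac\pi{10}$. The first term is $b_K=\frac{K+5}{4}(\pi K/10)^K/K!$, and $b_{K+1}/b_K<\frac87\cdot\frac{\pi e}{10}<1$. Since $b_2=7\pi^2/200$, the sum is at most $b_2/(1-\pi/10)<0.51$.
\end{proof}

The next proposition is the analytic part of the proof. It combines two classical ways of finding the sign of an alternating series, by a dominant term and by Poisson summation.

\begin{prop}\label{prop:sign}
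Let $d\ge3$, $0<\eta\le1/15$ and $0\le C\le15^{-d}$. Let
\[
F(z)=\sum_{k=0}^d\binom dk\theta_kz^{d-k},\qquad\theta_0=1,\quad0\le\theta_k\le10^{-k},
\]
and put $S(t)=C+\sum_{j\ge1}F(j-\eta)\,t^j$. Then there are numbers $0>t_1>\cdots>t_{\lceil d/2\rceil}>-1$ with $(-1)^pS(t_p)>0$ for each $p$.
\end{prop}

\begin{proof}
Put $N=d+1$. For $1\le p\le\lceil d/2\rceil$ let $\xi=p-\eta$ and $\varphi=\pi\xi/N$. Thus $14/15\le\xi<N/2$ and $0<\varphi<\pi/2$. Define
\[
t_p=-e^{-v},\qquad v=\begin{cases}d/\xi&\text{if }5\xi^2\le d,\\ \pi\cot\varphi&\text{if }5\xi^2>d.\end{cases}
\]
The positive number $v$ decreases strictly with $p$. This is clear within each range, and at the transition it follows from $\pi\cot(\pi(\xi+1)/N)<N/(\xi+1)\le d/\xi$. So the $t_p$ are ordered as required.

Fix $p$. Let $f_r(z)=z^re^{-vz}$ for $z>0$ and $f_r(z)=0$ for $z\le0$, and put
\[
T_r=\sum_{m\in\mathbb Z}(-1)^mf_r(\xi+m).
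\]
We must prove the positivity of
\begin{equation}\label{eq:sum}
(-1)^pe^{v\eta}S(t_p)=(-1)^pCe^{v\eta}+\sum_{k=0}^d\binom dk\theta_kT_{d-k}.
\end{equation}

\medskip\noindent\emph{Case 1: $5\xi^2\le d$.}
Here $d\ge5$ and $v\ge5\xi>3$. Put
\[
K=\lfloor v/3\rfloor+1\ge2,\qquad M=f_d(\xi)=(\xi/e)^d=(d/(ev))^d.
\]
The sequence $(f_r(\xi+m))_m$ is unimodal and tends to $0$ in both directions. Hence $|T_r|\le\sup f_r$. If $f_r(\xi\pm1)<f_r(\xi)$, then also $T_r\ge f_r(\xi)-f_r(\xi-1)-f_r(\xi+1)$.

Let $0\le k<K$ and $r=d-k$. The trapezoid rule gives $\log(1+1/\xi)\le\frac1\xi-\frac1{2\xi(\xi+1)}$, so
\[
\frac{f_r(\xi+1)}{f_r(\xi)}\le\exp\Bigl(-\frac{d}{2\xi(\xi+1)}\Bigr)\le\exp\Bigl(-\frac{5\xi}{2\xi+2}\Bigr)\le e^{-35/29}<0.3.
\]
If $p=1$, then $f_r(\xi-1)=0$. Otherwise the midpoint rule gives $\log\frac{\xi}{\xi-1}\ge\frac1{\xi-1/2}$, so
\[
\frac{f_r(\xi-1)}{f_r(\xi)}\le\exp\Bigl(v-\frac{d-k}{\xi-1/2}\Bigr)=\exp\Bigl(-\frac{v/2-k}{\xi-1/2}\Bigr).
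\]
As $k\le v/3$ and $v\ge5\xi$, this is at most $e^{-5/6}<0.44$. For $k=0$ it is at most $e^{-5/2}<0.09$. Consequently $T_d>0.61M$, and $T_{d-k}>0$ for all $k<K$.

Now let $K\le k<d$ and $r=d-k$. We have $\sup f_r=(r/(ev))^r$, and the sequence $r!\,e^rr^{-r-1/2}$ is decreasing. Therefore
\[
\binom dk\frac{\theta_k|T_r|}{M}\le\frac{(v/10)^k}{k!}\cdot\frac{d!\,(e/d)^d}{r!\,(e/r)^r}\le\frac{(v/10)^k}{k!}\sqrt{\frac dr}.
\]
Here $\sqrt{d/r}\le\sqrt{k+1}\le(k+5)/4$ and $v<3K$. By Lemma \ref{lem:tail}, these terms of \eqref{eq:sum} have total absolute value less than $0.51M$. The two remaining terms satisfy
\[
\frac{\theta_d|T_0|}M\le\Bigl(\frac e{10\xi}\Bigr)^d<0.3^5,\qquad
\frac{Ce^{v\eta}}M\le\Bigl(\frac{e^{15/14}}{14}\Bigr)^d<0.3^5.
\]
So \eqref{eq:sum} exceeds $(0.61-0.51-0.01)M>0$.

\medskip\noindent\emph{Case 2: $5\xi^2>d$.}
Put $s=\sin\varphi$ and $\rho=\pi/s$, so that $v+\pi\ii=\rho e^{\ii\varphi}$. We first check that
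\begin{equation}\label{eq:Ns}
Ns^2\ge3/2.
\end{equation}
If $d\ge5$, then $\psi=\pi\sqrt{d/5}/N$ satisfies $\psi<\varphi$ and $\psi\le\pi/6$. Hence $s\ge\sin\psi\ge3\psi/\pi$, and $Ns^2\ge9d/(5N)\ge3/2$. For $d=3$ and $d=4$, the bound $\xi\ge14/15$ gives $Ns^2\ge4\sin^242^\circ>1.79$ and $Ns^2\ge5\sin^233.6^\circ>1.53$, respectively.

Set $M=2\,d!\,\rho^{-N}$, and define $\tau_k$ by $T_{d-k}=2\,(d-k)!\,\rho^{k-N}\tau_k$. The term of index $k$ in \eqref{eq:sum} is then $M\theta_k\tau_k\rho^k/k!$.

For $r\ge1$, the function $z\mapsto\sum_m(-1)^mf_r(z+m)$ is continuous and changes sign under $z\mapsto z+1$. Its Fourier series converges absolutely and gives
\[
T_r=r!\sum_{m\text{ odd}}\frac{e^{\pi\ii m\xi}}{(v+\pi\ii m)^{r+1}}.
\]
Note that $\pi\xi=N\varphi$ and $|v+\pi\ii m|^2=\rho^2(1+(m^2-1)s^2)$. For $0\le k<d$, the terms $m=\pm1$ thus contribute $\cos k\varphi$ to $\tau_k$, and
\begin{equation}\label{eq:tau}
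|\tau_k-\cos k\varphi|\le\sum_{m=3,5,\ldots}\bigl(1+(m^2-1)s^2\bigr)^{-(N-k)/2}\le\frac1{2(N-k)s^2}\le\frac N{3(N-k)}.
\end{equation}
The second inequality uses Bernoulli's inequality and $\sum_{m=3,5,\ldots}(m^2-1)^{-1}=1/4$. The third uses \eqref{eq:Ns}. We now bound the terms of \eqref{eq:sum} in five groups.

(i) By \eqref{eq:tau}, the term $k=0$ is at least $2M/3$.

(ii) Suppose that $k\ge1$ and $k\varphi\le\pi/3$, that is, $k\le N/(3\xi)$. Then $k\le N/3$. This is clear if $\xi\ge1$, while $\xi<1$ forces $d\le4$ and $k=1$. So \eqref{eq:tau} gives $\tau_k\ge\frac12-\frac12=0$.

(iii) Suppose that $k=1$ and $\varphi>\pi/3$. Then $\tau_1\ge-1/(2ds^2)\ge-2/9$ and $\rho<2\pi/\sqrt3$. So this term exceeds $-0.09M$.

(iv) The remaining indices are those with $k\ge K$, where $K$ is the least integer such that $K\ge2$ and $K\varphi>\pi/3$. We have $s\ge\sin(\pi/(3K))\ge1/K$, so $\rho\le\pi K$. For $K\le k<d$, we get from \eqref{eq:tau} and $N-k\ge2$ that
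\[
|\tau_k|\le1+\frac{k+2}6\le\frac{k+5}4.
\]
For $k=d$, we use $|T_0|\le e^{-v(1-\eta)}$ and $\rho\le v+\pi$ to get
\[
|\tau_d|\le\tfrac12(v+\pi)e^{-v/2}\le\frac\pi2<\frac{d+5}4.
\]
By Lemma \ref{lem:tail}, these terms have total absolute value less than $0.51M$.

(v) By \eqref{eq:Ns}, $v\le\rho\le\pi\sqrt{2N/3}\le2d$. Since $\frac2{15}e^{2/15}<0.153$, we have
\[
\frac{Ce^{v\eta}}M\le\frac{d\,(0.153\,d)^d}{d!}<0.05.
\]
Indeed, the middle expression is below $0.05$ at $d=3$, and increasing $d$ by one multiplies it by less than $\frac43\cdot0.153\,e<1$.

Altogether, \eqref{eq:sum} exceeds $(2/3-0.09-0.51-0.05)M>0$.
\end{proof}

We apply the proposition twice, once on each side of $t=-1$.

\begin{proof}[Proof of Theorem \ref{thm:30}]
Let $d=\ell(\sigma)$. A permutation containing both $312$ and $231$ has at least three inversions. So Theorem \ref{thm:2} covers $d\le2$, and we assume $d\ge3$.

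Both $\mu=\lambda/30-\delta$ and $\delta$ have nonnegative gaps. For $m=1,2$, substitute $z\lambda+m\mu$ into Theorem \ref{thm:bounds} and regard the resulting expressions as polynomials in $z$. Since $3\mu+3\delta=\lambda/10$ and $V_\sigma$ is homogeneous of degree $d$, we get
\[
V_\sigma(\lambda)\,z^d\ll A_\sigma(z\lambda+m\mu+\delta)\ll P_\sigma(z\lambda+m\mu+\delta)\ll V_\sigma(\lambda)\bigl(z+\tfrac1{10}\bigr)^d.
\]
Moreover $V_\sigma(\lambda)\ge15^dV_\sigma(2\delta)\ge15^d$. Hence the polynomials
\[
F_1(z)=\frac{P_\sigma(z\lambda+\mu+\delta)}{V_\sigma(\lambda)},\qquad F_2(z)=\frac{A_\sigma(z\lambda+2\mu+\delta)}{V_\sigma(\lambda)}
\]
have the form required in Proposition \ref{prop:sign}. By \eqref{eq:series} and \eqref{eq:recipseries}, for $0<|t|<1$,
\begin{align*}
\frac{\mathfrak F_{\lambda,\sigma}(t)}{V_\sigma(\lambda)}&=\frac1{V_\sigma(\lambda)}+\sum_{j\ge1}F_1\bigl(j-\tfrac1{30}\bigr)t^j,\\
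(-1)^{d+1}\frac{\mathfrak F_{\lambda,\sigma}(1/t)}{V_\sigma(\lambda)}&=\sum_{j\ge1}F_2\bigl(j-\tfrac1{15}\bigr)t^j.
\end{align*}
Let $t_p$ and $t'_p$ be the points that Proposition \ref{prop:sign} provides for these two series. On the negative axis, $\E_{\lambda,\sigma}$ has the same sign as the rational function $\mathfrak F_{\lambda,\sigma}$. So it has sign $(-1)^p$ at $t_p$ and sign $(-1)^{d+1-p}$ at $1/t'_p$. Also $\E_{\lambda,\sigma}(0)=1$. Its signs therefore alternate along the $d+1$ points
\[
0>t_1>\cdots>t_{\lceil d/2\rceil}>1/t'_{\lfloor d/2\rfloor}>\cdots>1/t'_1.
\]
Thus $\E_{\lambda,\sigma}$ has $d$ distinct negative zeros. Its degree is at most $d$ by Theorem \ref{thm:main}, so it has no others.
\end{proof}

\section{Interlacing along the Bruhat order}\label{sec:5}

In this section we prove Theorem \ref{thm:counter}. Only two coefficients of each polynomial are needed. Let $d=\ell(\sigma)\ge2$, so that $A_\sigma(0)=0$. Taking $\lambda=\delta$ in \eqref{eq:recipseries} gives $t^d\E_\sigma(1/t)=(1-t)^{d+1}\sum_{j\ge1}A_\sigma(j\delta)t^j$. Hence
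\begin{equation}\label{eq:top}
\E_\sigma(t)=A_\sigma(\delta)\,t^{d-1}+\bigl(A_\sigma(2\delta)-(d+1)A_\sigma(\delta)\bigr)t^{d-2}+\cdots.
\end{equation}
Furthermore, \eqref{eq:weyl} and \eqref{eq:iota} show that, for $\mu\in\mathbb Z^n$,
\begin{equation}\label{eq:atom}
\bar\pi_{w_0}\x^\mu=x_2x_3^2\cdots x_n^{n-1}\,\frac{\det(x_a^{\mu_b})}{\prod_{a<b}(x_a-x_b)},\qquad A_{w_0}(\mu)=\prod_{a<b}\frac{\mu_a-\mu_b}{b-a}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Appending fixed points to $\sigma$ does not change $\E_\sigma$, so let $n=9$. Let $u'$ and $u''$ be the longest permutations of $\{1,\ldots,5\}$ and $\{6,\ldots,9\}$. Then $u=u''u'$ has length $16$, while $w=u''s_5u'$ has length $17$, and $u\xrightarrow{(1,6)}w$. By \eqref{eq:atom}, $A_u(j\delta)=j^{16}$.

To compute $A_w(j\delta)$ for $j\ge1$, first apply $\bar\pi_{u'}$ to $\x^{j\delta}$. The later operators do not involve $x_1,\ldots,x_4$, so we may then set these variables equal to $1$. By \eqref{eq:atom} and the Vandermonde determinant, the result is
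\[
j^6\,(x_5+x_5^2+\cdots+x_5^j)^4\,x_5^{4j}x_6^{3j}x_7^{2j}x_8^{j}.
\]
Next, $\bar\pi_5(x_5^{4j+m}x_6^{3j})=\sum_{i=1}^{j+m}x_5^{4j+m-i}x_6^{3j+i}$. Finally, apply \eqref{eq:atom} to the exponents $(3j+i,2j,j,0)$ of the last four variables. We obtain
\[
A_w(j\delta)=\frac{j^9}{6}\sum_{1\le m_1,\ldots,m_4\le j}\ \sum_{i=1}^{j+m_1+\cdots+m_4}(i+j)(i+2j)(i+3j).
\]
For $j=1$ this equals $4+10+20+35+56=125$. For $j=2$ the upper limit of the inner sum takes the values $6,7,8,9,10$ with multiplicities $1,4,6,4,1$. Therefore
\[
A_w(2\delta)=\frac{512}{6}\,(2745+4\cdot4032+6\cdot5712+4\cdot7857+10545)=8116736.
\]
By \eqref{eq:top},
\[
\E_u(t)=t^{15}+65519\,t^{14}+\cdots,\qquad\E_w(t)=125\,t^{16}+8114486\,t^{15}+\cdots.
\]
Suppose that $\E_u\preceq\E_w$, with zeros $\beta_1\ge\cdots\ge\beta_{15}$ and $\alpha_1\ge\cdots\ge\alpha_{16}$, respectively. Then $\alpha_{i+1}\le\beta_i$ for all $i$. Also $\alpha_1<0$, because $\E_w$ has nonnegative coefficients and constant term $1$. It follows that $-\sum\alpha_i>-\sum\beta_i=65519$. However, $-\sum\alpha_i=8114486/125<64916$, a contradiction.
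\end{proof}

\section{Further results and problems}\label{sec:6}

Alexandersson and Alhajjar \cite{AA} conjectured that $\kappa_{j\lambda,\sigma}(\one)$ has nonnegative coefficients as a polynomial in $j$. Jochemko and Menon \cite{JM} proved this for $312$-avoiding $\sigma$. Proposition \ref{prop:312} and \eqref{eq:gamma} give a formula without negative terms in that case. For arbitrary $\sigma$, Theorem \ref{thm:bounds} proves a shifted version: the polynomial $\kappa_{j\lambda+\delta,\sigma}(\one)$ has nonnegative coefficients for every partition $\lambda$. We do not prove the unshifted conjecture.

The real-rootedness conjecture is also not settled here for small gaps, in particular for $\lambda=\delta$. For $\sigma=[2,\ldots,n,1]$, every cover below $\sigma$ has $b-a+\gamma=1$. The proof of Theorem \ref{thm:2} then works for all strict $\lambda$ and recovers the result of \cite{AFM}. In general, however, that proof cannot reach the staircase.

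\begin{prop}
For the $312$-avoiding permutation $\sigma=[5,4,3,2,6,1]$, the polynomial $\kappa_{j\delta,\sigma}(\one)$ is not a nonnegative combination of the polynomials $j^i(j+1)^{11-i}$.
\end{prop}

\begin{proof}
If it were, then by \eqref{eq:recip} the polynomial $A_\sigma(j\delta)$ would have nonnegative coefficients. We have $\sigma=[5,4,3,2,1,6]\,s_5$, so \eqref{eq:atom} gives
\[
A_\sigma(j\delta)=\frac{j^6}{24}\sum_{i=1}^j(i+j)(i+2j)(i+3j)(i+4j).
\]
Modulo $j^2$, the sum agrees with $\sum_{i=1}^ji^4$, whose linear term is $-j/30$. So the coefficient of $j^7$ is $-1/720$.
\end{proof}

The same example shows that the shift by $\delta$ cannot be omitted from the lower bound for $A_\sigma$ in Theorem \ref{thm:bounds}. We have not tried to optimize the constant in Theorem \ref{thm:30}, and we close with the resulting question.

\begin{prob}
Determine the least positive integer $g$ such that $\E_{\lambda,\sigma}(t)$ has only real zeros for all $n$, all $\sigma\in S_n$ and all $\lambda$ whose gaps are at least $g$.
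\end{prob}

Theorem \ref{thm:30} shows that $g$ exists and that $g\le30$. The real-rootedness conjecture predicts $g=1$.

\end{document}
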